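\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumitem}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}^3}
\newcommand{\RP}{\mathbb{RP}^3}
\newcommand{\Osc}{\mathscr{O}}
\newcommand{\Esc}{\mathscr{E}}
\newcommand{\Fsc}{\mathscr{F}}
\newcommand{\Vsc}{\mathscr{V}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CHW}{\widetilde{\mathrm{CH}}{}}
\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Wr}{\mathrm{W}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
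\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question*}{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{{\bf Two vector bundles on the complement of a real sextic surface}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By two theorems of Asok, Fasel and Lerbet, a rank $2$ vector bundle on a smooth affine real threefold that is topologically trivial on the real locus can have zero second Chern class and nonzero Euler class, and it can have zero Euler class and still be indecomposable. We give short proofs of both theorems, using one threefold and two explicit bundles. The first proof counts the zeros of a differential form modulo $2$. The second compares the homology classes of two curves in $\CP\setminus\RP$.
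\end{abstract}

\section*{Introduction}

An oriented plane bundle on a manifold has a nowhere vanishing section exactly when its Euler class is zero. On a smooth affine variety of dimension $d$ over an algebraically closed field, the top Chern class plays a similar role. It is the only obstruction to splitting off a trivial line bundle in rank $d$, by Murthy's theorem \cite{Mur94}, and also in rank $d-1$ in characteristic $0$ \cite{AF15,ABH23}. Over $\R$ the topology of the real locus gives a further obstruction, and in rank $d$ there is no other \cite{BS99,BDM06}. Asok, Fasel and Lerbet \cite{AFL25} considered the next case.

\begin{question*}
Let $\Esc$ be a bundle of rank $d-1$ on a smooth affine real variety of dimension $d$. If $c_{d-1}(\Esc)=0$ and the topological bundle $\Esc(\R)$ has a nowhere vanishing section, must $\Esc$ have one?
\end{question*}

Their two main theorems answer this negatively for $d=3$, in two different ways. We write $e(\Esc)$ for the Euler class in the Chow--Witt group.

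\begin{thmintro}[{\cite[Theorem 1]{AFL25}}; see Theorem \ref{thm:one}]\label{intro:one}
Some affine open subscheme $U\subset\PP^3_\R$ containing all the real points carries a rank $2$ bundle $\Esc$ such that $\det\Esc$ and $\Esc(\R)$ are trivial and $c_2(\Esc)=0$ in $\CH^2(U)$, but $e(\Esc)\neq0$ in $\CHW^2(U)$.
\end{thmintro}

\begin{thmintro}[{\cite[Theorem 2]{AFL25}}; see Theorem \ref{thm:two}]\label{intro:two}
Some affine open subscheme $U\subset\PP^3_\R$ containing all the real points carries a rank $2$ bundle $\Esc$ such that $\det\Esc$ and $\Esc(\R)$ are trivial and $e(\Esc)=0$, but $\Esc$ is algebraically indecomposable.
\end{thmintro}

In \cite{AFL25}, Theorem \ref{intro:one} comes from a computation of $\CHW^2(U)$, which uses Steenrod squares, the Chow--Witt groups of $\PP^3$, and theorems of Colliot-Th\'el\`ene--Scheiderer and Jacobson. The bundle is then obtained from Borel classes and stability for symplectic bundles. The argument for Theorem \ref{intro:two} constructs a motivic Atiyah--Rees invariant on another threefold, using push-forwards in Grothendieck--Witt theory, Karoubi periodicity and a Gersten spectral sequence. Lerbet \cite{Ler26} has since applied these constructions to a question of Kucharz. We know of no other proof of either theorem.

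The proofs below need none of these tools. We let $U$ be the complement of a very general sextic surface $X$ without real points, and we write down two bundles on $\PP^3_\R$, each with a section vanishing exactly on a pair of conjugate skew lines. If the Euler class of the first vanished on $U$, it would be represented by a cycle on $X$. This is impossible because a canonical divisor of a plane section of $X$ consists of an odd number of closed points. If the second decomposed on $U$, a twist of it would have a section vanishing only on a curve in $X$. This is impossible because $\CP\setminus\RP$ retracts onto a quadric, on which curves from $X$ have bidegree $(n,n)$ while the pair of lines has bidegree $(2,0)$. Besides the Noether--Lefschetz theorem, which \cite{AFL25} also uses, we need only the definition and formal properties of Chow--Witt groups and textbook algebraic topology.

Several ingredients are borrowed. The choice of $U$ is that of \cite[\S3.2]{AFL25}; hypersurface complements were used earlier for related purposes in \cite{MK85,AFH19}. Our parity count is an elementary counterpart of the Steenrod square computation of \cite{AFL25}, and the parity of the genus of curves without real points is studied systematically by Benoist and Wittenberg \cite{BW20}. The bundles are twists of real forms of Ein's generalized null correlation bundles \cite{Ein88}. The class of a curve in $\CP\setminus\RP$ essentially records its degree and Ekholm's shade number \cite{Ekh02}, and conjugate lines on the quadric without real points appear in Koll\'ar's enumerative examples \cite{Kol14}. What seems to be new is the use of this class as an obstruction to splitting (Proposition \ref{prop:invariance}).

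\section{Preliminaries}

We write $\CP=\PP^3(\Cb)$ and $\RP=\PP^3(\R)$, and $h$ for the hyperplane class. If a section $s$ of a rank $2$ bundle on $\PP^3$ vanishes on no surface, its zero scheme is empty or of pure codimension $2$. We denote the associated cycle by $Z(s)$; it represents the second Chern class \cite[\S14.1]{Ful98}.

\subsection{Chow--Witt groups}\label{sec:CW}

We recall what we need from \cite[Chapter 5]{Mor12} and \cite{Fas20}. The group $\CHW^2(Y)$ of a smooth real variety $Y$ is computed by the terms in codimension $1$, $2$ and $3$ of the Rost--Schmid complex. It is homotopy invariant, and twisting by the square of a line bundle does not change it. A rank $2$ bundle whose determinant is given as a square has an Euler class in $\CHW^2(Y)$, which commutes with pull-back and maps to $c_2$ in $\CH^2(Y)$. For trivial determinant, it agrees up to a unit with Morel's obstruction class \cite{AF16}.

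Let $Y$ be open in $\PP^3_\R$. As $\omega_{\PP^3}=\Osc(-4)$ is a square, $\CHW^2(Y)$ is the homology of
\begin{equation}\label{eq:RS}
\bigoplus_{S}\KMW_1(\R(S),\omega)\xrightarrow{\ \partial\ }\bigoplus_{C}\GW(\R(C),\omega)\xrightarrow{\ \partial\ }\bigoplus_{x}\Wr(\R(x)).
\end{equation}
Here $S$, $C$ and $x$ run over the integral surfaces, integral curves and closed points of $Y$, and $\omega$ is the line of top degree differential forms of the field in question. Restriction to an open subscheme discards the terms supported in its complement. We use two facts from the definition of $\partial$.
\begin{enumerate}[label=(\alph*),noitemsep,topsep=3pt]
\item For $\xi=(\xi_C)$ in the middle term, set $\rk\xi=\sum_C\rk(\xi_C)\,C$. This induces the map $\CHW^2(Y)\to\CH^2(Y)$. Every $g\in\R(S)^\times$ lifts to some $\tilde g\in\KMW_1(\R(S),\omega)$, and $\rk\partial\tilde g=\operatorname{div}g$.
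\item The group $\GW(\R(C),\omega)$ is generated by rank one elements $\langle\sigma\rangle$, where $\sigma$ is a nonzero rational $1$-form on $C$. One computes $\partial\langle\sigma\rangle$ by taking a residue at each closed point of the normalization $\widetilde C$ and transferring it to the point below. This residue is zero if $\sigma$ has even order at the point, and has rank one otherwise.
\end{enumerate}

\subsection{Relative Chern classes}\label{sec:relative}

Singular homology and cohomology have rational coefficients throughout. Since $\Hr^1(\RP)=\Hr^2(\RP)=0$, we may identify
\[
\Hr^2(\CP,\RP)=\Hr^2(\CP)=\Q h.
\]
An algebraic $1$-cycle $Z$ on $\CP$ whose support misses $\RP$ has a class
\[
[Z]\in\Hr_2(\CP\setminus\RP)\cong\Hr^4(\CP,\RP),
\]
and $\Q h^2$ will always denote the span of $h^2$ in this relative group.

Let $V$ be a complex rank $2$ bundle on $\CP$, and let $s$ be a continuous nowhere vanishing section of $V|_{\RP}$. Pulling back the Thom class along any continuous extension of $s$ gives the relative Chern class $c_2(V,s)\in\Hr^4(\CP,\RP)$. It is unchanged by homotopies of $s$ through nowhere vanishing sections. If $V$ is algebraic and $s$ is the restriction of an algebraic section vanishing on no surface, then $c_2(V,s)=[Z(s)]$, as one sees by using that section as the extension (cf.\ \cite[Chapter 19]{Ful98}).

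\section{Construction of the examples}

\subsection{The threefold}

We use the following classical result; see for instance \cite{GH85}.

\begin{thm*}[Noether--Lefschetz]
Let $d\geq4$. Outside a countable union of proper Zariski closed subsets, every complex form of degree $d$ in four variables defines a smooth surface whose Picard group is generated by $\Osc(1)$.
\end{thm*}

The real forms in this countable union have Lebesgue measure zero, whereas the real sextic forms that are positive on the unit sphere make up a nonempty open set. We can therefore fix a positive real sextic form $f$ for which the conclusion of the theorem holds. Set
\[
X=\{f=0\}\subset\PP^3_\R,\qquad U=\PP^3_\R\setminus X.
\]
Then $X(\R)=\emptyset$, the scheme $U$ is affine with $U(\R)=\RP$, and $f$ trivializes $\Osc(6)$ on $U$. Fix a smooth real plane section $C_0$ of $X$. The map $\Pic(X)\to\Pic(X_\Cb)$ is injective by Hilbert's Theorem 90, so \emph{every divisor on $X$ is linearly equivalent to a multiple of $C_0$}.

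\subsection{The vector bundles}

Let $x_0,\dots,x_3$ be the coordinates. Put $p=x_0+ix_1$ and $q=x_2+ix_3$, and likewise $\bar p=x_0-ix_1$ and $\bar q=x_2-ix_3$. The conjugate complex lines
\[
L=\{p=q=0\},\qquad\bar L=\{\bar p=\bar q=0\}
\]
are disjoint and have no real points.

Let $(a,b)$ be $(9,3)$ or $(6,6)$. Regard $\Vsc=(\Osc(a)\oplus\Osc(b))\otimes_\R\Cb$ as a rank $4$ bundle on $\PP^3_\R$, and let $J$ be its endomorphism given by multiplication by $i$. The formula $\varphi(u,u')=\operatorname{Re}(u_1u_2'-u_2u_1')$ defines a nondegenerate alternating form on $\Vsc$ with values in $\Osc(12)$. The section $v=(p^a,q^b)$ satisfies $\varphi(v,Jv)=0$. After extending scalars to $\Cb$, the bundle $\Vsc$ becomes $(\Osc(a)\oplus\Osc(b))^{\oplus2}$, with
\begin{equation}\label{eq:v}
v=(p^a,q^b,\bar p^a,\bar q^b),\qquad Jv=i\,(p^a,q^b,-\bar p^a,-\bar q^b).
\end{equation}
In particular $v$ vanishes nowhere, so we obtain rank $2$ bundles
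\[
\Fsc_{a,b}=v^\perp/\Osc v\quad\text{on }\PP^3_\R,\qquad\Esc_{a,b}=\Fsc_{a,b}|_U.
\]
Let $w$ be the section of $\Fsc_{a,b}$ defined by $Jv$.

\begin{lem}\label{lem:bundles}
We have $\det\Fsc_{a,b}\simeq\Osc(12)$ and $Z(w)_\Cb=ab\,(L+\bar L)$, hence $c_2(\Fsc_{a,b})=2ab\,h^2$. The bundles $\det\Esc_{a,b}$ and $\Esc_{a,b}(\R)=\Fsc_{a,b}(\R)$ are trivial, and $c_2(\Esc_{a,b})=0$.
\end{lem}

\begin{proof}
The form $\varphi$ identifies $\det\Fsc_{a,b}$ with $\Osc(12)$, which is trivial on $U$. The zero scheme of $w$ is defined by the $2\times2$ minors of the two rows \eqref{eq:v}. These generate the product of the ideals $(p^a,q^b)$ and $(\bar p^a,\bar q^b)$, which gives the formula for $Z(w)$. The plane bundle $\Esc_{a,b}(\R)$ is orientable and has the nowhere vanishing section $w$, so it is trivial. Finally, $2ab\,h^2$ is a multiple of $6h^2$, which is the class of $C_0$ and thus restricts to zero in $\CH^2(U)$.
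\end{proof}

\section{The Euler class}

\subsection{Statement}

Together with Lemma \ref{lem:bundles}, the following result proves Theorem \ref{intro:one}.

\begin{thm}\label{thm:one}
The Euler class of $\Esc_{9,3}$ is nonzero in $\CHW^2(U)$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:one}}

Since $\det\Fsc_{9,3}$ is a square, $e(\Fsc_{9,3})$ is represented by a cycle $\xi$ of the complex \eqref{eq:RS} for $\PP^3_\R$. Suppose that $e(\Esc_{9,3})=0$. Then $\xi|_U=\partial\beta$ for some chain $\beta$ on $U$. Viewing $\beta$ as a chain on $\PP^3_\R$ and subtracting its boundary, we may assume that $\xi$ is supported on curves in $X$. Now $\rk\xi$ is a divisor on $X$ representing $c_2(\Fsc_{9,3})=54h^2$, so $\rk\xi=9C_0+\operatorname{div}g$ for some $g\in\R(X)^\times$. Subtracting $\partial\tilde g$ as in \S\ref{sec:CW}(a), we may also assume that $\rk\xi=9C_0$.

Every closed point of $X$, or of the normalization of a curve in $X$, has residue field $\Cb$. The components of $\partial\xi$ therefore lie in $\Wr(\Cb)=\Z/2$, and we may add them up. The transfers in \S\ref{sec:CW}(b) are the identity of $\Z/2$, so a generator $\langle\sigma\rangle$ on a curve $C\subset X$ contributes
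\[
\sum_{x\in\widetilde C}\operatorname{ord}_x(\sigma)=\tfrac12\deg_\R\omega_{\widetilde C}\pmod 2
\]
to the sum. This does not depend on $\sigma$. The smooth plane sextic $C_0$ has canonical degree $18$, so the components of $\partial\xi$ add up to
\[
\sum_C\rk(\xi_C)\cdot\tfrac12\deg_\R\omega_{\widetilde C}=9\cdot9\equiv1\pmod2.
\]
This contradicts $\partial\xi=0$.\qed

\section{Secondary obstructions}

\subsection{Statement}

Together with Lemma \ref{lem:bundles}, the following result proves Theorem \ref{intro:two}.

\begin{thm}\label{thm:two}
The bundle $\Esc_{6,6}$ has zero Euler class and is indecomposable.
\end{thm}

The obstruction to a decomposition will be the class of $Z(w)$ in $\Hr^4(\CP,\RP)/\Q h^2$.

\subsection{Curves without real points}

\begin{lem}\label{lem:lines}
The class of every divisor on $X$ lies in $\Q h^2\subset\Hr^4(\CP,\RP)$. The class $[L+\bar L]$ does not.
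\end{lem}

\begin{proof}
A surface of degree $d$ that misses $\RP$ has class $dh$ in $\Hr^2(\CP,\RP)$, so its plane sections have class $dh^2$. A divisor on $X$ is homologous in $X(\Cb)\subset\CP\setminus\RP$ to a multiple of $C_0$. This proves the first assertion.

Let $Q\subset\CP$ be the quadric $p\bar p+q\bar q=x_0^2+\dots+x_3^2=0$. A point of $\CP\setminus\RP$ has the form $[\alpha+i\beta]$ with $\alpha,\beta\in\R^4$ linearly independent, and it determines the oriented plane with basis $(\alpha,\beta)$. It lies on $Q$ exactly when $\alpha$ and $\beta$ are orthogonal and of equal length. This identifies $Q$ with the Grassmannian of oriented planes in $\R^4$, and gives a retraction of $\CP\setminus\RP$ onto $Q$. Hence $\Hr_2(Q)$ injects into $\Hr_2(\CP\setminus\RP)$.

The lines $L$ and $\bar L$ lie on $Q\cong\mathbb{CP}^1\times\mathbb{CP}^1$ and are disjoint, so they belong to the same ruling and their sum has bidegree $(2,0)$, say. A plane section of $Q$ has bidegree $(1,1)$ and class $2h^2$. Thus $[L+\bar L]$ and $h^2$ are linearly independent.
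\end{proof}

\begin{prop}\label{prop:invariance}
Let $\Fsc$ be a rank $2$ bundle on $\PP^3_\R$ with $\Fsc(\R)$ trivial, and let $k\in\Z$. Let $w$ and $s$ be sections of $\Fsc$ and $\Fsc(k)$, defined over $\R$, each vanishing on no surface and at no real point. Then $[Z(s)]-[Z(w)]\in\Q h^2$.
\end{prop}

\begin{proof}
In a trivialization of $\Fsc(\R)$, the section $s$ is a map $S^3\to\R^2\setminus\{0\}$ with $s(-x)=(-1)^ks(x)$. By the Borsuk--Ulam theorem, $k$ is even. Hence $g=(x_0^2+\dots+x_3^2)^{k/2}$ is a nowhere vanishing real section of $\Osc(k)$ over $\RP$.

Let $F$ and $M$ be the complex bundles on $\CP$ defined by $\Fsc$ and $\Osc(k)$. Over $\RP$, both $gw$ and $s$ are real and nowhere zero. Looking at real and imaginary parts, we see that the sections
\[
(1-t)\,gw+t\,is,\qquad0\leq t\leq1,
\]
of $F\otimes M$ vanish nowhere on $\RP$. Therefore
\[
[Z(s)]=c_2(F\otimes M,is)=c_2(F\otimes M,gw),\qquad\text{while}\qquad[Z(w)]=c_2(F,w).
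\]
Complete $w$ to a frame of $F$ over $\RP$. Using this frame and $g$, we descend $F$ and $M$ to bundles $F'$ and $M'$ on the quotient space $\CP/\RP$, whose reduced cohomology is $\Hr^*(\CP,\RP)$. Continuous extensions of $w|_{\RP}$ and $gw|_{\RP}$ descend to sections of $F'$ and $F'\otimes M'$. The two relative classes above are thus the ordinary second Chern classes of these bundles, and
\[
[Z(s)]-[Z(w)]=c_2(F'\otimes M')-c_2(F')=c_1(M')\bigl(c_1(F')+c_1(M')\bigr).
\]
Both factors on the right lie in $\Hr^2(\CP,\RP)=\Q h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

For $a=b=6$, division by $f$ identifies $\Vsc|_U$ with $\Osc_U^4$ equipped with a constant symplectic form. Thus $\Esc_{6,6}$ is the pull-back along $v/f\colon U\to\A^4\setminus\{0\}$ of the symplectic bundle $u^\perp/\Osc u$, where $u$ is the tautological section of $\Osc^4$. The origin has codimension $4$, so $\CHW^2(\A^4\setminus\{0\})=\CHW^2(\A^4)=0$. Hence $e(\Esc_{6,6})=0$.

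Suppose that $\Esc_{6,6}$ has a direct summand of rank $1$. Since $\Pic(\PP^3_\R)\to\Pic(U)$ is onto, some twist $\Fsc_{6,6}(k)$ has a nowhere vanishing section $s$ over $U$. Multiplying $s$ by a suitable integral power of $f$ and changing $k$ accordingly, we may assume that it has neither a pole nor a zero at the generic point of $X$. Then $s$ extends to $\PP^3_\R$, and its zero scheme is a proper closed subscheme of the integral surface $X$. So $Z(s)$ is a divisor on $X$, possibly zero, and $[Z(s)]\in\Q h^2$ by Lemma \ref{lem:lines}. Proposition \ref{prop:invariance} and Lemma \ref{lem:bundles} now give
\[
36\,[L+\bar L]=[Z(w)]\in\Q h^2,
\]
which contradicts Lemma \ref{lem:lines}.\qed

\begin{rem}
As $U$ is affine, $\Esc_{6,6}\oplus\Osc_U^2\simeq\Vsc|_U\simeq\Osc_U^4$. The bundle in Theorem \ref{intro:two} can therefore be taken stably free. Moreover, the proof of indecomposability does not involve Chow--Witt groups, and with Lemma \ref{lem:bundles} it already answers the question of the introduction.
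\end{rem}

\begin{rem}
The bundle used for Theorem \ref{intro:two} in \cite[\S4.2]{AFL25} is constructed differently: it represents the hyperbolic class of a real point. We could not follow one step of the proof that this class is nonzero. The vanishing of the invariant $\overline\chi$ on the image of the forgetful map is deduced there from the relation $\alpha+\alpha^\vee\otimes\Osc(-4)=0$ in $\mathrm{K}_0$, but this relation also holds for the class of a real point, on which $\overline\chi=1$. The proof above is independent of that step.
\end{rem}

\end{document}
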